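\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\der}{\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\title{\large The universal skeleton and all coaxial Lie algebra structures\\ of the $(2+1)$-dimensional continuous Toda system}
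\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the prolongation equations of the $(2+1)$-dimensional continuous Toda system with no ansatz on their dependence on the field. Over $\C$, the universal prolongation skeleton is the sum of two free Lie algebras of rank two which meet in a line. The finite-dimensional skeletons are exactly the finite-dimensional quotients of one explicit Lie algebra, which has a two-step nilpotent ideal of codimension one. Each of them is assembled from dyons and triadons in at most two steps, and we give necessary and sufficient conditions for it to be coaxial, trix-coaxial or dyx-coaxial. This extends the examples of Palese and Winterroth to a complete classification and answers the question left open in their paper.
\end{abstract}

%-------------------------------------------------------------
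\section{Introduction}
%-------------------------------------------------------------

The continuous Toda system is a long-wave limit of the two-dimensional Toda lattice. It also governs self-dual Einstein metrics with a rotational Killing vector \cite{BF}. Like other integrable models, it can be studied through the Lie algebras attached to it.

The prolongation method of Wahlquist and Estabrook \cite{WE} produces such an algebra in `open' form, that is, by generators and relations. Identifying the algebra is a separate problem. For the Korteweg--de Vries equation it was solved by van Eck \cite{vE}, while Finley's work on the Robinson--Trautman equation \cite{Fi} shows that the answer can be very large.

For the $(1+1)$-dimensional continuous Toda equation, Alfinito, Profilo and Soliani \cite{APS} used series expansions to obtain a sequence of finite-dimensional prolongation algebras and an infinite-dimensional one. They also found a solution in Bessel functions related to the Euclidean algebra of the plane; see also \cite{ACPS}. In $(2+1)$ dimensions the prolongation equations were derived by Palese, Leo and Soliani \cite{PLS}. These authors integrated the linear part by operator Bessel functions, for solutions regular at $u=-\infty$, and left the construction of the prolongation algebra as an open problem. The same difficulty is pointed out in \cite{PW11,PW20}, where prolongation algebras are interpreted as skeletons of towers.

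Vinogradov \cite{V17,V18} showed that finite-dimensional real and complex Lie algebras can be assembled from two elementary structures, dyons and triadons. He called an algebra coaxial when this can be done in one step and in one basis. Palese and Winterroth \cite{PW20} brought this theory to the Toda system. From two particular choices of the dependence on the field they obtained a four-dimensional algebra made of two triadons, and three-dimensional algebras made of one or two dyons. They asked whether two further dyx-coaxial algebras could arise from other choices.

Here we make no such choice, and we prove the following.
\begin{itemize}
\item The universal skeleton is the sum of two free Lie algebras, and so has an explicit basis (Theorem \ref{universal}). This gives the algebra sought in \cite{PLS}.
\item The finite-dimensional skeletons are the finite-dimensional quotients of a Lie algebra $\fh$ whose structure constants are given in closed form (Theorem \ref{finite}).
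\item Whether a finite-dimensional skeleton is coaxial, trix-coaxial or dyx-coaxial is decided by simple conditions on one linear operator and one ideal (Theorems \ref{coaxial}, \ref{trix} and \ref{dyx}). Non-coaxial skeletons exist, but two steps of assembling always suffice.
\end{itemize}
The question of \cite{PW20} is answered affirmatively in Section \ref{concluding}.

%-------------------------------------------------------------
\section{Prolongation algebras of the Toda system in $(2+1)$ dimensions}
%-------------------------------------------------------------

The system under study is
\begin{equation}\label{toda}
u_{xx}+u_{yy}+(e^u)_{zz}=0\,.
\end{equation}
The prolongation forms of \cite{PLS,PW11,PW20} have coefficients $H=e^uu_zL+P(u)$, $G=u_xL+M(u)$ and, up to a term which plays no role here, $F=-u_yL$. The element $L$ does not depend on $u$, and the \emph{prolongation equations} are
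\begin{gather}
P_u=e^u[L,M]\,,\qquad M_u=-[L,P]\,,\label{lin}\\
[M,P]=0\,.\label{comm}
\end{gather}
They are equivalent to the identity
\[
\der_xG-\der_yF+\der_zH+[G,H]=\bigl(u_{xx}+u_{yy}+(e^u)_{zz}\bigr)L
\]
for all functions $u(x,y,z)$. We work over $\K=\mathbb{R}$ or $\C$.

\begin{definition}
A \emph{skeleton} of \eqref{toda} is a Lie algebra $\fg$ with a solution $L\in\fg$, $M,P\in\fg[[u]]$ of \eqref{lin}--\eqref{comm} such that $L$, $M(0)$ and $P(0)$ generate $\fg$. We put
\[
D=\ad L\,,\qquad V=\K[D]M(0)+\K[D]P(0)\,.
\]
We denote by $\fn$ the subalgebra generated by $V$, and by $\fz$ the centre of $\fn$. Both are ideals, and $\fg=\K L+\fn$.
\end{definition}

If $\dim\fg<\infty$, the solutions of \eqref{lin} are entire in $u$, so there is no difference between formal, local and global solutions.

After complexifying, we shall use the characteristic variables
\[
t=2e^{u/2}\,,\qquad U^\pm=M\pm\frac{2i}{t}P\,,\qquad U^\pm_p=D^pU^\pm\,.
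\]
Since $\der_u=\frac t2\der_t$, the prolongation equations become
\begin{equation}\label{char}
\der_tU^\pm=\pm iDU^\pm-\frac{1}{2t}(U^\pm-U^\mp)\,,\qquad [U^+,U^-]=0\,.
\end{equation}
The operators $\der_\pm=\frac12(D\mp i\der_t)$ are commuting derivations of the bracket. By \eqref{char},
\begin{equation}\label{raise}
\der_\pm U^\pm_p=U^\pm_{p+1}\pm\frac{i}{4t}(U^\pm_p-U^\mp_p)\,,\qquad
\der_\pm U^\mp_p=\pm\frac{i}{4t}(U^\mp_p-U^\pm_p)\,.
\end{equation}
The \emph{weight} of a bracket or of a word is the sum of its lower indices.

%-------------------------------------------------------------
\subsection{The universal skeleton}
%-------------------------------------------------------------

In the free Lie algebra on $L$, $M(0)$, $P(0)$, equations \eqref{lin} determine the series $M$ and $P$. Let $\fw$ be the quotient by the ideal generated by the coefficients of $[M,P]$. This is the usual formal definition of a Wahlquist--Estabrook algebra (see \cite{IM}). The skeletons are exactly the quotients of $\fw$, and every solution in vector fields which is smooth near $u=0$ gives a representation of $\fw$.

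We take $\K=\C$; the real algebra is a real form of the complex one. Put
\[
A=M(0)+iP(0)\,,\quad B=M(0)-iP(0)\,,\quad A_p=D^pA\,,\quad B_p=D^pB\,.
\]

\begin{theorem}\label{universal}
The subalgebras $\ff(L,A)$ and $\ff(L,B)$ of $\fw$ generated by $L,A$ and by $L,B$ are free on these generators, and
\[
\fw=\ff(L,A)+\ff(L,B)\,,\qquad \ff(L,A)\cap\ff(L,B)=\C L\,.
\]
Hence the union of their Hall bases is a basis of $\fw$.
\end{theorem}

\begin{proof}
By Lazard's elimination theorem \cite[Ch.~II, \S2.9]{Bou}, the free Lie algebra on $L$ and a set $T$ is the semidirect product of $\C L$ with the free Lie algebra on the elements $D^pv$, where $v\in T$ and $p\geq0$. Thus $\fw=\C L\ltimes\fn$, where $\fn$ has generators $A_p,B_p$ and relations $D^j\der_t^k[U^+,U^-]|_{t=2}$, $j,k\geq0$. These relations have the same linear span as
\[
R_{pq}=\der_+^p\der_-^q[U^+,U^-]\big|_{t=2}\,,\qquad p,q\geq0\,.
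\]
By \eqref{raise},
\begin{equation}\label{Rpq}
R_{pq}=[A_p,B_q]+(\text{brackets of two generators, of weight}<p+q)\,.
\end{equation}

The enveloping algebra of $\fn$ has the same presentation as an associative algebra. Order words by length, then by weight, then lexicographically with every $B_q$ greater than every $A_p$. This is a well-ordering compatible with multiplication, and the leading word of $R_{pq}$ is $B_qA_p$. These words neither overlap nor contain one another. By the diamond lemma \cite{Be}, the words containing none of them form a basis of the enveloping algebra. They are the products of a word in the $A_p$ by a word in the $B_q$.

It follows that the Lie subalgebras $\ff_A$ and $\ff_B$ generated by the $A_p$ and by the $B_q$ are free on these elements, and that $\ff_A\cap\ff_B=0$.

A Lie monomial involving both kinds of letters vanishes in the direct product of the two free Lie algebras. It is therefore a combination of monomials of the same weight, each containing a bracket $[A_p,B_q]$. By \eqref{Rpq}, it is equal in $\fn$ to a combination of monomials of smaller weight. Induction on the weight gives $\fn=\ff_A\oplus\ff_B$ as a vector space.

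Finally, $\C L\ltimes\ff_A$ is free on $L,A$ by the elimination theorem, and likewise for $B$.
\end{proof}

The relations \eqref{Rpq} compute all mixed brackets recursively. The first ones are $[A,B]=[A_1,B]=[A,B_1]=0$ and
\[
[A_1,B_1]=-[A_2,B]=-[A,B_2]=\tfrac i8\bigl([A,A_1]+[B,B_1]\bigr)\,.
\]

%-------------------------------------------------------------
\subsection{Finite-dimensional skeletons}
%-------------------------------------------------------------

From now on $\dim\fg<\infty$. Put $w=e^u$, let a prime denote $\der_u$, and set
\[
\varphi_a=\sum_{k\geq0}\frac{(-a^2w)^k}{k!^2}\,,\quad
\eta_a=-2\sum_{k\geq1}\Bigl(1+\dots+\frac1k\Bigr)\frac{(-a^2w)^k}{k!^2}\,,\quad
\psi_a=u\varphi_a+\eta_a\,.
\]
Then $\varphi_a=J_0(at)$ and $\psi_a$ are the Frobenius solutions of the Bessel equation $f''+a^2e^uf=0$, and $\varphi_a\psi_a'-\psi_a\varphi_a'=1$. The general solution of \eqref{lin} is
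\begin{equation}\label{general}
M=\varphi_DX+D\psi_DY\,,\qquad P=-\frac{\varphi'_D}{D}X-\psi_D'Y\,,\qquad X,Y\in\fg\,.
\end{equation}
Indeed, these functions solve \eqref{lin}, and the matrix of coefficients is entire in $D$ with determinant $-1$. An entire function of $D$ is a polynomial in $D$, so we also get $V=\K[D]X+\K[D]Y$. The regular solutions of \cite{PLS} have $Y=0$. It remains to solve \eqref{comm}.

\subsubsection{Two-step nilpotency}

\begin{lemma}\label{span}
Let $\K=\C$. For each choice of sign, the vectors $e^{\pm itD}U^\pm(t)$, $t>0$, span $V$.
\end{lemma}

\begin{proof}
From \eqref{general} we obtain
\[
e^{\pm itD}U^\pm=\kappa_\pm(tD)(X+uDY)+t^{-1}\chi_\pm(tD)Y\,,
\]
where $\chi_\pm$ is entire, $\chi_\pm(0)=\mp2i$, and, by Bessel's integrals,
\[
\kappa_\pm(r)=e^{\pm ir}\bigl(J_0(r)\pm iJ_1(r)\bigr)
=\frac1\pi\int_0^\pi e^{\pm ir(1+\cos\theta)}(1+\cos\theta)\,d\theta\,.
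\]
The integral shows that no Taylor coefficient of $\kappa_\pm$ vanishes.

Let a linear form $\omega$ vanish on all these vectors. Since $u=2\log(t/2)$ is not meromorphic at $t=0$, the coefficient of $u$ vanishes separately. This gives $\omega(D^kY)=0$ for $k\geq1$. The coefficient of $t^{-1}$ gives $\omega(Y)=0$. What is left gives $\omega(D^kX)=0$ for all $k$. So $\omega$ vanishes on $V$.
\end{proof}

\begin{proposition}\label{twostep}
In every finite-dimensional skeleton, $[\fn,[\fn,\fn]]=0$.
\end{proposition}

\begin{proof}
We may take $\K=\C$. Write $\equiv$ for equality modulo $\fz$ for all $t>0$. We prove by induction on the weight that every bracket of two of the $U^\pm_p$ is $\equiv0$. This gives $[V,V]\subset\fz$, which suffices. In weight $0$ the claim is $[U^+,U^-]=0$.

Assume the claim up to weight $n$, and let $p+q=n$. Applying $\der_+$ and $\der_-$ to $[U^+_p,U^-_q]\equiv0$ and using \eqref{raise}, we see that all mixed brackets of weight $n+1$ are $\equiv0$. Applying $D$ to $[U_p^+,U_q^+]\equiv0$ gives
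\[
[U^+_{p+1},U^+_q]\equiv-[U^+_p,U^+_{q+1}]\,.
\]
If $n+1=2k$, all these brackets are therefore $\equiv\pm[U^+_k,U^+_k]=0$.

If $n+1=2k+1$, they are all $\equiv\pm Q$, where $Q=[U^+_k,U^+_{k+1}]$. By \eqref{char} and the result on mixed brackets, $\der_tQ\equiv iDQ-Q/t$. Hence $tQ\equiv e^{itD}c$ for a constant $c\in\fn$. The mixed brackets $[U^-,U^+_k]$ and $[U^-,U^+_{k+1}]$ have weight at most $n+1$, so they lie in $\fz$. The Jacobi identity then gives the exact equality $[U^-,Q]=0$. Applying the automorphism $e^{-itD}$ we find
\[
[e^{-itD}U^-(t),c]=0\qquad\text{for all }t>0\,.
\]
By Lemma \ref{span}, $c$ commutes with $V$. Thus $c\in\fz$ and $Q\equiv0$.

The brackets $[U^-_p,U^-_q]$ are treated in the same way, with the signs exchanged.
\end{proof}

Finite dimension is essential here. By Theorem \ref{universal}, $[A,[A,A_1]]$ is a non-zero element of $\fw$, and we have just shown that it vanishes in every finite-dimensional quotient.

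\subsubsection{The structure constants}

Let $a,b$ be indeterminates, $s=a+b$ and $d=a-b$. The symmetric polynomials form the ring $S=\K[s,d^2]$, and the antisymmetric ones form $dS$. We write $f^*(a,b)=f(b,a)$. The ring $\K[s]((1/d))$ of Laurent series at $d=\infty$ contains $1/a$, $1/b$ and
\[
\ell=\log\Bigl(-\frac ab\Bigr)=2\sum_{j\geq0}\frac{1}{2j+1}\Bigl(\frac sd\Bigr)^{2j+1}.
\]
For $f$ in this ring, let $\pi(f)\in S$ be the sum of the terms containing an even, non-negative power of $d$. The map $\pi$ is $\K[s]$-linear, and $\pi(f^*)=\pi(f)$.

\begin{definition}
The Lie algebra $\fh$ is the direct sum of the space with basis $L,X_p,Y_p$ $(p\geq0)$ and of a copy $\{Z(f):f\in S\}$ of $S$. Its brackets are
\begin{equation}\label{h}
\begin{gathered}{}
[L,X_p]=X_{p+1}\,,\qquad [L,Y_p]=Y_{p+1}\,,\qquad [L,Z(f)]=Z(sf)\,,\\
[X_p,Y_q]=Z\bigl(\pi(a^pb^{q-1})\bigr)\,,\qquad [X_p,X_q]=-2Z\bigl(\pi(a^pb^q\ell)\bigr)\,,
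\end{gathered}
\end{equation}
all the others being zero.
\end{definition}

The last bracket is skew because $\ell^*=-\ell$. The elements $X_p,Y_p,Z(f)$ span a two-step nilpotent Lie algebra, and $\ad L$ is a derivation of it because $\pi$ is $\K[s]$-linear. So $\fh$ is a Lie algebra. It is generated by $L,X_0,Y_0$.

The computation of $[M,P]$ will involve the series
\[
W=\frac{\varphi_a\varphi_b'}{b}-\frac{\varphi_a'\varphi_b}{a}=\sum_{k\geq0}W_kw^k\,,\qquad
N=\varphi_a(\varphi_b+\eta_b')-\frac ba\,\varphi_a'\eta_b=\sum_{k\geq0}N_kw^k\,.
\]
Their coefficients are polynomials in $a,b$, with $W_0=0$ and $N_0=1$.

\begin{lemma}\label{bessel}
\emph{(a)} The $W_k$, $k\geq1$, form a basis of $dS$ over $\K[s]$.

\emph{(b)} $\pi(N_k/b)=\pi(\ell W_k)$ for all $k\geq0$.
\end{lemma}

\begin{proof}
(a) The polynomial $W_k$ is antisymmetric and homogeneous of degree $2k-1$. For $s=0$ we have $W=-(\varphi_a^2)'/a$, and
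\[
\varphi_a^2=\sum_{k\ge0}\binom{2k}{k}\frac{(-a^2w)^k}{k!^2}\,.
\]
So $W_k$ is a non-zero constant times $d^{2k-1}$, plus terms containing lower odd powers of $d$.

(b) Direct substitution gives
\[
aN+bN^*=a(\varphi_a\psi_b'-\psi_a\varphi_b')+b(\varphi_b\psi_a'-\psi_b\varphi_a')\,.
\]
Fix $s$ and let $|d|>|s|$. Then $b^2=a^2e^{-2\ell}$, so that
\[
\varphi_b(u)=\varphi_a(u-2\ell)\,,\qquad \psi_b(u)=\psi_a(u-2\ell)+2\ell\,\varphi_a(u-2\ell)\,.
\]
With $C(u,v)=\varphi_a(u)\psi_a(v)-\psi_a(u)\varphi_a(v)$ we obtain
\begin{equation}\label{cross}
\frac Nb+\frac{N^*}{a}-2\ell W=\Bigl(\frac{C_v}{b}-\frac{C_u}{a}\Bigr)\Big|_{v=u-2\ell}\,.
\end{equation}
The function $C$ solves $C_{vv}+a^2e^vC=0$, with $C=0$ and $C_v=1$ at $v=u$. Hence $C=\sum_k(a^2w)^kc_k(v-u)$, where
\[
c_0(\varepsilon)=\varepsilon\,,\qquad \der_\varepsilon^2c_k=-e^\varepsilon c_{k-1}\,,\qquad c_k(0)=\der_\varepsilon c_k(0)=0\quad(k\geq1)\,.
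\]
Thus $c_k=O(\varepsilon^{2k+1})$, and the coefficients of $w^k$ in $C_u$ and $C_v$ are $a^{2k}O(\varepsilon^{2k})$. For $\varepsilon=-2\ell=O(1/d)$ they stay bounded as $d\to\infty$. The coefficient of $w^k$ in \eqref{cross} is therefore $O(1/d)$, and $\pi$ annihilates it. Since $\pi(N_k^*/a)=\pi(N_k/b)$, the claim follows.
\end{proof}

\begin{theorem}\label{finite}
Let $\fg$ be a finite-dimensional Lie algebra generated by $L,X,Y$. The functions \eqref{general} satisfy $[M,P]=0$ if and only if $L\mapsto L$, $X_0\mapsto X$, $Y_0\mapsto Y$ extends to a homomorphism $\fh\to\fg$.

Thus the finite-dimensional skeletons of \eqref{toda} are exactly the finite-dimensional quotients of $\fh$.
\end{theorem}

\begin{proof}
Write $X_p=D^pX$ and $Y_p=D^pY$ in $\fg$. For $f=\sum f_{pq}a^pb^q$ put $\br{f}_{XY}=\sum f_{pq}[X_p,Y_q]$, and define $\br f_{XX}$, $\br f_{YX}$, $\br f_{YY}$ likewise. Then $D\br f=\br{sf}$ in all four cases, and $\br f_{YX}=-\br{f^*}_{XY}$. Also, $\br f_{XX}$ and $\br f_{YY}$ vanish for symmetric $f$. Expanding \eqref{general} gives
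\begin{equation}\label{MP}
\begin{split}
-[M,P]={}&\tfrac12\br{W}_{XX}+\br{N+ubW}_{XY}\\
&+\tfrac12\br{u^2abW+u(aN-bN^*)+T}_{YY}\,,
\end{split}
\end{equation}
where $T=a\eta_a(\varphi_b+\eta_b')-b\eta_b(\varphi_a+\eta_a')$. This is a polynomial in $u=\log w$ whose coefficients are entire in $w$. So it vanishes if and only if the coefficient of each $u^jw^k$ vanishes.

The brackets among the $X_p$ and $Y_q$ in $\fh$ amount to the following identities for all polynomials $f$:
\begin{equation}\label{rel}
\br f_{YY}=0\,,\qquad \br f_{XY}=Z\bigl(\pi(f/b)\bigr)\,,\qquad \br f_{XX}=-2Z\bigl(\pi(\ell f)\bigr)\,.
\end{equation}
If they hold in $\fg$, then \eqref{MP} vanishes, by $\pi(W_k)=0$ and Lemma \ref{bessel}(b).

Conversely, assume $[M,P]=0$. We derive \eqref{rel} in four steps.
\begin{enumerate}
\item The terms in $u^2$ give $\br{abW_k}_{YY}=0$. Applying powers of $D$ and Lemma \ref{bessel}(a), we get $\br{abf}_{YY}=0$ for all $f\in dS$. That is, $[Y_p,Y_q]=0$ for $p,q\geq1$. The coefficient of $uw^0$ gives $[Y_1,Y_0]=0$, and applying $D^p$ gives $[Y_{p+1},Y_0]=0$. This is the first identity.

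\item The terms in $u$ now give $\br{bW_k}_{XY}=0$, and hence $\br{bf}_{XY}=0$ for all $f\in dS$. Define $Z(f)=\br{bf}_{XY}$ for $f\in S$. Then $DZ(f)=Z(sf)$, and $\br{bf}_{XY}=Z(\pi(f))$ for every polynomial $f$.

\item The coefficient of $u^0w^0$ gives $[X,Y]=0$. So $\br{g(s)}_{XY}=0$ for every polynomial $g$. Any polynomial has the form $g(s)+bf_1$, and $\pi(g(s)/b)=0$. This proves the second identity.

\item The coefficient of $u^0w^k$ and Lemma \ref{bessel}(b) give
\[
\br{W_k}_{XX}=-2Z\bigl(\pi(N_k/b)\bigr)=-2Z\bigl(\pi(\ell W_k)\bigr)\,.
\]
By Lemma \ref{bessel}(a), the third identity holds on $dS$. On $S$ both of its sides vanish.
\end{enumerate}
Finally, the elements $Z(f)$ are central in $\fn$ by Proposition \ref{twostep}. All brackets of $\fh$ therefore hold in $\fg$.
\end{proof}

\begin{remark}\label{truncation}
No proper quotient of $\fh$ can replace it in the first statement of the theorem. The $X_p,Y_p$ with $p>n$, together with the $Z(f)$ for $f$ homogeneous of degree at least $n$, span an ideal. The quotient $\fh_n$ is a finite-dimensional skeleton, and these ideals intersect in zero.
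\end{remark}

\begin{corollary}\label{nilp}
In every finite-dimensional skeleton, $D$ is nilpotent on $[\fn,\fn]=Z(S)$.
\end{corollary}

\begin{proof}
We may take $\K=\C$. Consider
\[
\Gamma(\tau)=\sum_{k\geq0}\br{d^{2k+1}}_{XX}\,\tau^{2k+1}\,,\qquad
\Sigma(\tau)=\sum_{k\geq0}\br{bd^{2k}}_{XY}\,\tau^{2k}\,.
\]
Both series are rational in $\tau$, because $d$ acts as $D\otimes1-1\otimes D$ on the finite-dimensional space $V\otimes V$. By \eqref{rel}, $\Gamma(\tau)=-4\artanh(\tau D)\,\Sigma(\tau)$.

Let $\omega$ be a linear form on $Z(S)$ with $\omega\circ D=\lambda\omega$ and $\lambda\neq0$. Since $\artanh(\lambda\tau)$ is not rational, $\omega(\Sigma)=0$. Then $\omega(Z(s^jd^{2k}))=0$ for all $j,k$, so $\omega=0$.
\end{proof}

%-------------------------------------------------------------
\section{Particle-like structure of the skeletons}
%-------------------------------------------------------------

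We use the terminology of Vinogradov \cite{V17,V18}.

\begin{definition}
Two Lie brackets on a vector space are \emph{compatible} if their sum is a Lie bracket. Given a basis $(e_i)$, a \emph{base lieon} is a bracket whose only non-zero value is $[e_i,e_j]=-[e_j,e_i]=e_k$. It is a \emph{dyon} if $k\in\{i,j\}$ and a \emph{triadon} otherwise.

A Lie algebra is \emph{coaxial} if, in some basis, its bracket is a linear combination of pairwise compatible base lieons. It is \emph{trix-coaxial} if this can be done with triadons only, and \emph{dyx-coaxial} if it can be done with dyons only.
\end{definition}

Vinogradov's compatibility rules \cite[Proposition 3.1]{V18} will be needed in the following form.

\begin{lemma}\label{rule}
A Lie algebra with structure constants $c_{ij}^k$ is coaxial in the given basis if and only if
\begin{equation}\label{C}
c_{ij}^k\neq0\,,\quad c_{kl}^m\neq0\,,\quad l\notin\{i,j\}\qquad\Longrightarrow\qquad k\in\{i,j\}\ \text{ and }\ m=k\,.
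\end{equation}
\end{lemma}

\begin{proof}
Two base lieons contribute a non-zero term $[[e_i,e_j],e_l]$ to the Jacobi identity of their sum, on three distinct basis vectors, exactly in the situation on the left of \eqref{C}. This term can be cancelled only by their composition in the opposite order on the same three vectors. That composition is non-zero only if $k\in\{i,j\}$ and $m=k$. In this case the sum describes two commuting elements which rescale $e_k$, and it is a Lie bracket.
\end{proof}

%-------------------------------------------------------------
\subsection{Coaxial skeletons}
%-------------------------------------------------------------

Let $\fg$ be a finite-dimensional skeleton and put $E=\fn/\fz$. By Proposition \ref{twostep}, $\fn$ acts trivially on $E$, and the bracket induces a skew map $E\times E\to[\fn,\fn]$. The $\K[D]$-module $E$ is generated by $X$ and $Y$.

If $L\in\fn$, then $DV\subset\fz$, so $\fg=\K X+\K Y+\fz$ is abelian. All the criteria below are trivial in that case. In the proofs we therefore assume $\fg=\K L\oplus\fn$.

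\begin{theorem}\label{coaxial}
Let $\fg$ be a finite-dimensional skeleton of \eqref{toda}.
\begin{enumerate}
\item[\emph{(a)}] The bracket of $\fg$ is the sum of two compatible coaxial structures.
\item[\emph{(b)}] The algebra $\fg$ is coaxial if and only if $D^2$ is diagonalizable over $\K$ on $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take the basis formed by $L$ and a basis of $\fn$ extending one of $\fz$. The brackets involving $L$ form one structure. It satisfies \eqref{C} because the third vector $e_l$ is always $L$, which is already among $e_i,e_j$. The brackets inside $\fn$ form the other. It satisfies \eqref{C} because its values lie in $\fz$. Their sum is the bracket of $\fg$.

\medskip
(b) \emph{Sufficiency.} Let $E=\bigoplus E_\mu$ be the decomposition into eigenspaces of $D^2$. Let $X^\mu,Y^\mu$ be the components of $X,Y$. They are obtained by applying a polynomial $g_\mu(D^2)$.

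We first show that $D$ annihilates $[\fn,\fn]$. Over $\C$, generalized eigenvectors of $D$ with eigenvalues $\alpha,\beta$ have their bracket in the generalized eigenspace for $\alpha+\beta$. By Corollary \ref{nilp}, this bracket vanishes unless $\beta=-\alpha$. Hence $[E_\mu,E_\nu]=0$ for $\mu\neq\nu$. For $\mu\neq0$ the operator $D$ is semisimple on $E_\mu$, so $D[E_\mu,E_\mu]=0$.

For $\mu=0$, apply $\br{bf}_{XY}=0$ to the antisymmetric polynomial $f=d\,g_0(a^2)g_0(b^2)$. This gives $[DX^0,DY^0]=[X^0,D^2Y^0]=0$. Thus $[D^pX^0,D^qY^0]=0$ whenever $p+q\geq2$. Summing over $\mu$, we get $DZ(f)=\br{sbf}_{XY}=0$ for all $f\in S$.

So $Z$ vanishes on $sS$. This ideal contains every $\pi(\ell f)$ and every homogeneous symmetric polynomial of odd degree. By \eqref{h}, $[X_p,X_q]=0$ for all $p,q$, and $[X_p,Y_q]=0$ for $p+q$ even. The space $E_\mu$ is spanned by $X^\mu,DX^\mu,Y^\mu,DY^\mu$, and the only brackets among these vectors that can be non-zero are
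\[
[X^\mu,DY^\mu]=[Y^\mu,DX^\mu]=:Z_\mu\,.
\]
If $E_\mu\neq0$, then $Z_\mu\neq0$ by the definition of $\fz$, and so the four vectors are independent.

Lift $X^\mu\pm Y^\mu$ to $e^\pm_\mu\in\fn$ and put $f_\mu^\pm=De^\pm_\mu$. Then
\begin{equation}\label{normal}
[L,e^\pm_\mu]=f^\pm_\mu\,,\qquad [L,f^\pm_\mu]\in\mu e^\pm_\mu+\fz\,,\qquad [e^\pm_\mu,f^\pm_\mu]=\pm2Z_\mu\,,
\end{equation}
and different pairs $(e,f)$ commute. Complete these vectors and $L$ to a basis of $\fg$ by a basis of $\fz$ extending one of $[\fn,\fn]$.

A member of a pair occurs only in the bracket of $L$ with its partner, and it commutes with all basis vectors except these two. The basis vectors in $[\fn,\fn]$ are central in $\fg$. The other basis vectors in $\fz$ occur only in brackets with $L$, and they commute with all basis vectors except $L$. So \eqref{C} holds.

\medskip
\emph{Necessity.} Let $(e_j)$ be a basis satisfying \eqref{C}. We distinguish three cases.

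\smallskip
\emph{Case 1: $[\fg,\fg]$ is abelian.} Then $Z(\pi(a^pb^q))=[X_p,Y_{q+1}]=0$ for $p\geq1$, and by symmetry also for $q\geq1$. So $Z$ vanishes on polynomials without constant term. By \eqref{h}, $X_p$ and $Y_p$ lie in $\fz$ for $p\geq2$. Hence $D^2=0$ on $E$.

\smallskip
Outside Case 1 there are basis vectors $e_k,e_n$, each occurring in some bracket, with $[e_k,e_n]\neq0$.

\smallskip
\emph{Case 2: $[e_k,e_n]$ has a component along $e_k$ or $e_n$,} say $c_{kn}^n\neq0$. Suppose $c_{ij}^k\neq0$. Condition \eqref{C} for $c_{ij}^k,c_{kn}^n$ gives $n\in\{i,j\}$, say $i=n$. Condition \eqref{C} for $c_{kn}^n,c_{nj}^k$ then gives $j=k$. So $e_k$ occurs in $[e_n,e_k]$ and in no other bracket.

If $c_{kl}^m\neq0$ with $l\neq n$, then \eqref{C} for $c_{nk}^k,c_{kl}^m$ gives $m=k$, which we have just excluded. Thus $\ad e_k$ kills every basis vector except $e_n$. It has rank one and non-zero trace, so it is diagonalizable and not nilpotent. Hence $e_k\notin\fn$, and $D$ acts on $E$ as a multiple of $\ad e_k$. In particular $D^2$ is diagonalizable on $E$.

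\smallskip
\emph{Case 3: $c_{kn}^k=c_{kn}^n=0$.} By \eqref{C}, every bracket in which $e_k$ occurs has the form $[e_n,e_i]$ with $i\neq k$. Likewise, every bracket in which $e_n$ occurs has the form $[e_k,e_{i'}]$ with $i'\neq n$. Condition \eqref{C} for $c_{ni}^k,c_{ki'}^n$ gives $i'=i$. There is thus a single such index, which we call $0$. By \eqref{C} again, $e_0$ can occur only in $[e_k,e_n]$.

The basis vectors other than $e_0,e_k,e_n$ therefore span an ideal, with quotient
\[
[e_0,e_n]=\alpha e_k\,,\qquad [e_0,e_k]=\beta e_n\,,\qquad [e_k,e_n]=\gamma e_0\,,\qquad\alpha\beta\neq0\,.
\]
Since $\fg$ is solvable by Proposition \ref{twostep}, we have $\gamma=0$. An element with a non-zero $e_0$-coordinate is then not ad-nilpotent. As $\fn$ is a nilpotent ideal of codimension one, it is the span of the $e_j$ with $j\neq0$. Moreover $D$ acts on $E$ as a multiple of $\ad e_0$.

We claim that
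\begin{equation}\label{claim}
c_{0m}^q\neq0\,,\quad [e_q,e_p]\neq0\,,\quad p\neq0\qquad\Longrightarrow\qquad p=m\,.
\end{equation}
Otherwise \eqref{C} would make $[e_q,e_p]$ a non-zero multiple of $e_q$, whereas $\ad e_p$ is nilpotent.

Now suppose that $e_q\notin\fz$ occurs in $(\ad e_0)^2e_l$. Then $c_{0l}^mc_{0m}^q\neq0$ for some $m$. There is $p\neq0$ with $[e_q,e_p]\neq0$, and \eqref{claim} gives $p=m$. So $[e_m,e_q]\neq0$, and \eqref{claim} applied to $c_{0l}^m$ gives $q=l$. Hence $(\ad e_0)^2e_l\in\K e_l+\fz$ for every $l\neq0$, and $E$ is spanned by eigenvectors of $D^2$.
\end{proof}

\begin{example}\label{nine}
The nine-dimensional skeleton $\fh_2$ of Remark \ref{truncation} is not coaxial in any basis. Put $Z_0=Z(1)$ and $Z_1=Z(s)$. The operator $D$ shifts the chains $X_0,X_1,X_2$; $Y_0,Y_1,Y_2$; and $Z_0,Z_1$. The other non-zero brackets are
\begin{gather*}
[X_0,Y_1]=-[X_1,Y_0]=Z_0\,,\qquad [X_0,X_1]=2Z_1\,,\\
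[X_0,Y_2]=[X_1,Y_1]=\tfrac12Z_1\,,\qquad [X_2,Y_0]=-\tfrac32Z_1\,.
\end{gather*}
The solution of the prolongation equations is
\[
M=X_0-e^uX_2+uY_1\,,\qquad P=e^uX_1-Y_0+(u-1)e^uY_2\,.
\]
Here $D$ is nilpotent and $D^2Y_0\notin\fz$, so $D^2$ is not diagonalizable on $E$. Part (a) of Theorem \ref{coaxial} is therefore sharp.
\end{example}

%-------------------------------------------------------------
\subsection{Trix-coaxial skeletons}
%-------------------------------------------------------------

\begin{theorem}\label{trix}
A finite-dimensional skeleton is trix-coaxial if and only if $D^2$ is diagonalizable over $\K$ on $E$ and $\tr D=0$ on $\fg$.
\end{theorem}

\begin{proof}
In a basis with triadons only, every $\ad e_j$ has zero diagonal. Together with Theorem \ref{coaxial}, this proves necessity.

Conversely, take the basis of \eqref{normal}. The only possible dyons are the diagonal entries of $D$ on $\fz/[\fn,\fn]$, and their sum is $\tr D=0$. A traceless real or complex matrix is similar to one with zero diagonal \cite{Fil}. So the basis of $\fz$ can be chosen in such a way that no dyon appears.
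\end{proof}

\begin{example}
Let $D$ be any operator on a finite-dimensional space $V$ which is generated by two vectors $X,Y$ over $\K[D]$. Regard $V$ as an abelian Lie algebra. Then $\K L\ltimes V$ is a coaxial skeleton, and it is trix-coaxial exactly when $\tr D=0$.

Nilpotent operators give one or two catenas, that is, chains $[L,e_j]=e_{j+1}$, of arbitrary lengths; compare the truncated expansions in \cite{APS}. For $Y=0$ and a single Jordan block of size three, we get $M=X-e^uD^2X$ and $P=e^uDX$. This is the $2$-catena of \cite{PW20}.
\end{example}

\begin{example}
The ideal $\fn$ of a trix-coaxial skeleton need not be abelian. For distinct $\mu_1,\dots,\mu_r\in\K$, consider the trix-coaxial algebra of dimension $5r+1$ given by
\[
[L,e_j^\pm]=f_j^\pm\,,\qquad [L,f_j^\pm]=\mu_je_j^\pm\,,\qquad [e_j^\pm,f_j^\pm]=\pm2Z_j\,,\qquad 1\leq j\leq r\,.
\]
It is generated by $L$, $X=\frac12\sum(e_j^++e_j^-)$ and $Y=\frac12\sum(e_j^+-e_j^-)$. The relations \eqref{h} hold with $Z(f)=\sum_jf(\sqrt{\mu_j},-\sqrt{\mu_j})Z_j$, so it is a skeleton.
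\end{example}

%-------------------------------------------------------------
\subsection{Dyx-coaxial skeletons}
%-------------------------------------------------------------

\begin{theorem}\label{dyx}
A finite-dimensional skeleton is dyx-coaxial if and only if $\fn$ is abelian and $D$ is diagonalizable over $\K$ on $\fn$. Up to isomorphism, the non-abelian dyx-coaxial skeletons are exactly the algebras
\begin{equation}\label{star}
[e_0,e_j]=\lambda_je_j\,,\qquad [e_j,e_k]=0\,,\qquad 1\leq j,k\leq r\,,
\end{equation}
in which the $\lambda_j$ are not all zero and no value, zero included, occurs more than twice.
\end{theorem}

\begin{proof}
The condition is clearly sufficient. For the converse, take a basis with dyons only which satisfies \eqref{C}. If $c_{ij}^j\neq0$, call $e_i$ an origin and $e_j$ an end.

Suppose that $e_k$ is an end and also an origin, with $c_{kn}^n\neq0$. Case 2 in the proof of Theorem \ref{coaxial} then applies to both $e_k$ and $e_n$. It shows that they span a two-dimensional direct summand of $\fg$, which becomes a single dyon after a change of basis.

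We may thus assume that no vector is both an origin and an end. Then $\fg=\mathfrak t\ltimes\mathfrak a$, where $\mathfrak a$ is spanned by the ends and $\mathfrak t$ by the other basis vectors. Both are abelian, and $\mathfrak t$ acts diagonally on $\mathfrak a$. Let $\mathfrak t_0$ be the kernel of this action. The ad-nilpotent elements form the abelian ideal $\mathfrak t_0\oplus\mathfrak a$, which therefore contains $\fn$. On this ideal $L$ acts through its $\mathfrak t$-component, and so diagonally.

Since $\fn$ is abelian, $\fn=V$. A diagonalizable $\K[D]$-module is generated by two vectors exactly when its eigenspaces have dimension at most two. This gives the list \eqref{star}. Each algebra of the list is realized by \eqref{general}, with $L=e_0$ and any two generators $X,Y$ of the module spanned by $e_1,\dots,e_r$.
\end{proof}

\begin{remark}
The dyx-coaxial algebra of \cite{PW20} is the case $r=2$, $\lambda_1=\lambda_2$. By Theorem \ref{dyx}, a third dyon with the same coefficient cannot be added.

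In \cite{PW11,PW20} this algebra is derived from the ansatz $P=\ln u\,\bar P$. That derivation needs a correction. Equations \eqref{lin} imply $(e^{-u}P_u)_u=-D^2P$, and the ansatz satisfies this only for $\bar P=0$. The algebra is nevertheless a skeleton, with the Bessel functions \eqref{general} in place of $\ln u$.
\end{remark}

%-------------------------------------------------------------
\subsection{Concluding remarks}\label{concluding}
%-------------------------------------------------------------

The last section of \cite{PW20} asks whether some choice of $M$ and $P$ associates the following algebras with \eqref{toda}:
\begin{align*}
&[e_1,e_2]=\lambda e_2\,, &&[e_1,e_3]=0\,, &&[e_3,e_2]=-\gamma e_2\,;\\
&[e_1,e_2]=0\,, &&[e_1,e_3]=\mu e_3\,, &&[e_2,e_3]=\nu e_3\,.
\end{align*}
Here all parameters are non-zero. Both algebras are isomorphic to \eqref{star} with $r=2$ and $\lambda_2=0$, so the answer is yes. Explicitly, take $L=e_1$, $t=2e^{u/2}$ and, respectively,
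\begin{align*}
M&=J_0(\lambda t)\,e_2\,, & P&=\tfrac t2J_1(\lambda t)\,e_2-(\gamma e_1+\lambda e_3)\,;\\
M&=J_0(\mu t)\,e_3\,, & P&=\tfrac t2J_1(\mu t)\,e_3-(\nu e_1-\mu e_2)\,.
\end{align*}

It was suggested in \cite{PW20} that coaxiality is an intrinsic feature of the system, at least for the choices made there. Example \ref{nine} shows that it does not hold for every choice. What holds for every finite-dimensional skeleton is the two-step assembling of Theorem \ref{coaxial}(a).

As in \cite{PW20}, a Lie algebra has been associated with \eqref{toda} through the equations \eqref{lin}--\eqref{comm}. Every skeleton gives a flat connection along the solutions which do not depend on $y$. Realizing it by pseudopotentials in three independent variables involves further conditions, listed in \cite{PLS}. We have not studied these, and we do not claim a Lax pair for general solutions of \eqref{toda}. The restrictions proved above hold for every such realization, since they use only \eqref{lin}--\eqref{comm}.

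\end{document}
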